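\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}

\title{The number of Galois lines for a smooth space curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem*{problem}{Problem}

\begin{document}
\begin{abstract}
Let $C \subset \mathbb P^3$ be a smooth non-degenerate complex curve of degree $d \ge 4$.
A line disjoint from $C$ is called Galois if the projection from it is a Galois covering of $\mathbb P^1$.
We classify the linearly normal curves with more than six Galois lines, and we count the lines for each of them.
It follows that there are at most $d+4$ Galois lines if $d \ne 4, 6$, and we find all curves attaining the bound.
For $d \ge 1000$, the bound and the description of the extremal curves hold without linear normality.
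We also give the sharp bound for the number of Galois subspaces of a smooth complete intersection of dimension at least three which lies on no quadric.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\mathbb C$.
Let $C \subset \mathbb P^3$ be a smooth irreducible non-degenerate curve of degree $d \ge 4$ and genus $g$.
A line $\ell$ with $\ell \cap C=\emptyset$ gives a projection $\pi_\ell: C \rightarrow \mathbb P^1$ of degree $d$.
Following H. Yoshihara \cite{y-lines, y-elliptic}, we call $\ell$ a {\it Galois line} if $\pi_\ell$ is a Galois covering.
(Some authors say {\it skew} Galois line. Lines meeting $C$ are not considered here.)
We write $\delta(C)$ for the number of Galois lines.
If $C$ is linearly normal and $\delta(C)>0$, then $C \subset \mathbb P^3$ is a Galois embedding in the sense of \cite{y-embedding}.

Yoshihara \cite{y-lines} studied the Galois groups and the equations of such curves, and he bounded $\delta(C)$ for irrational curves of prime degree.
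He also determined $\delta(C)$ for elliptic quartics \cite{y-elliptic}.
For canonical curves of genus four, Komeda and Takahashi \cite{kt} proved that there are $0$, $1$, $3$ or $9$ Galois lines with cyclic group.
Recently, Kato, Komeda and Takahashi \cite{kkt} proved that there are at most $10$ with group $S_3$.
The structure of the locus of Galois subspaces in the Grassmannian was described by Auffarth and Rahausen \cite{ar}.
As far as we know, the following problem has been answered only in these special degrees (see \cite{y-lines, y-embedding}, and \cite{list} for related questions).

\begin{problem}
How many Galois lines can a smooth space curve of degree $d$ have?
Which curves have the most?
\end{problem}

We solve this problem for linearly normal curves.
We then show that the resulting bound holds for all smooth curves of large degree.

Let $F(s,t)$ be a binary form of degree $2b \ge 6$ without multiple roots.
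We put
$$ C_F=\{(s^2:st:t^2:w) \mid w^b=F(s,t)\}. $$
This is a smooth complete intersection of a quadric cone and a surface of degree $b$.
Let $\Delta_F \subset {\rm PGL}_2(\mathbb C)$ be the stabilizer of the set of roots of $F$.
For a finite group $\Delta$, let $\nu_j(\Delta)$ be the number of its cyclic subgroups of order $j$.

\begin{theorem} \label{normal}
Let $C$ be linearly normal.
Then $\delta(C) \le 6$, unless $C$ is projectively equivalent to one of the following curves.
\begin{itemize}
\item[(i)] The elliptic quartic with $j$-invariant $1728$. Here $\delta(C)=14$.
\item[(ii)] Bring's curve $\sum X_i=\sum X_i^2=\sum X_i^3=0$, where $0 \le i \le 4$. Here $\delta(C)=10$.
\item[(iii)] A curve $C_F$ of degree $2b \ge 6$. Here
$$ \delta(C_F)=\nu_2(\Delta_F)+\nu_b(\Delta_F)+2\nu_{2b}(\Delta_F). $$
\end{itemize}
\end{theorem}

The bound $6$ is attained in every square degree (see Remark \ref{fermat}).
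The case of elliptic quartics is Yoshihara's result.

\begin{theorem} \label{nonnormal}
If $C$ is not linearly normal and $d \ge 1000$, then $\delta(C)<1000$.
\end{theorem}

These two theorems give the following answer to the problem.

\begin{theorem} \label{summary}
Assume that $C$ is linearly normal or that $d \ge 1000$.
\begin{itemize}
\item[(I)] If $d \ne 4, 6$, then $\delta(C) \le d+4$.
Equality holds if and only if $d$ is even and $C$ is projectively equivalent to $C_F$, where $F=s^d+t^d$, or where $d=8$ and $F=s^8+14s^4t^4+t^8$.
\item[(II)] If $d=6$, then $\delta(C) \le 13$.
Equality holds if and only if $C$ is projectively equivalent to $C_F$ with $F=st(s^4-t^4)$.
\item[(III)] {\rm (Yoshihara)} If $d=4$, then $\delta(C) \le 14$.
Equality holds if and only if the $j$-invariant is $1728$.
\end{itemize}
\end{theorem}

Curves of degree less than $1000$ which are not linearly normal are not covered.
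The number $1000$ has not been optimized, but some condition on the degree is necessary (Remark \ref{quartic}).
In the appendix we treat complete intersections of higher dimension and arbitrary codimension.

\section{Preliminaries}
Let $L=\mathcal O_C(1)$, let $E=H^0(C,L)$, and let $V \subset E$ be the four-dimensional space of linear forms.
For a Galois line $\ell$, let $G_\ell \subset {\rm Aut}(C)$ be the Galois group, and let $W_\ell \subset V$ be the space of forms vanishing on $\ell$.
Since $L=\pi_\ell^*\mathcal O(1)$, the group $G_\ell$ acts on $L$, and
\begin{equation} \label{invariants}
H^0(C,L^j)^{G_\ell}={\rm Sym}^j W_\ell \qquad (j \ge 0).
\end{equation}
In this way we also regard $G_\ell$ as a subgroup of ${\rm GL}(E)$.
Let $\Gamma \subset {\rm GL}(E)$ be the group generated by all $G_\ell$.
If $g \ge 1$, then $\Gamma$ is finite.
Indeed, only finitely many automorphisms of $C$ preserve $L$, and an element of $\Gamma$ acting trivially on $C$ is a scalar whose determinant is a $d$-th root of unity.
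We put
$$ q_\ell=\frac{1}{d}\sum_{\sigma \in G_\ell}\sigma. $$
It acts on $E$ and on $E^*$ as a projector of rank two.

For a finite set $S$ of automorphisms of a curve, let $\phi(S)$ be the sum of the numbers of fixed points of the elements of $S \setminus \{1\}$.

\begin{fact} \label{hurwitz}
Let a finite group $G$ act faithfully on a smooth projective curve $X$ of genus $\gamma$.
\begin{itemize}
\item[(1)] The stabilizer of a point is cyclic and acts faithfully on the tangent space.
\item[(2)] We have $\phi(G) \le 2\gamma-2+2|G|$.
If $X/G$ is rational, then equality holds and $G$ is generated by the stabilizers of points.
\item[(3)] If $\gamma \ge 2$, then $\phi(G) \le 85(2\gamma-2)$.
If moreover some stabilizer has order at least $e \ge 7$, then
$$ \phi(G) \le \Bigl(1+\frac{12e}{e-6}\Bigr)(2\gamma-2). $$
\end{itemize}
\end{fact}

These statements are classical (see \cite[Chapter V]{fk}).
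For the last one, write the Riemann--Hurwitz formula as
$$ \frac{2\gamma-2}{|G|}=\Bigl(2\gamma_0-1+\sum_{j \ge 2}\bigl(1-\frac{1}{e_j}\bigr)\Bigr)-\frac{1}{e_1}, \qquad e_1 \ge e. $$
The expression in the large parentheses is positive, so it is at least $1/6$.

\begin{fact}[see \cite{sv}] \label{wronskian}
Let $j_0<j_1<j_2<j_3$ be the orders of vanishing of the non-zero elements of $V$ at $p \in C$, and call $\sum (j_i-i)$ the weight of $p$.
The sum of the weights of all points is $4d+12(g-1)$.
\end{fact}

We will use the theorem of Chevalley, Shephard and Todd (see \cite{lt}).
It states that the invariant ring of a finite group $G \subset {\rm GL}_c(\mathbb C)$ generated by complex reflections is generated by $c$ forms.
These basic invariants have no common zero except the origin, and the product of their degrees is $|G|$.
We also use that a finite subgroup of ${\rm PGL}_2(\mathbb C)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.

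Let $\mathcal F$ be a linear space of forms of degree $a$ on a vector space $T$.
Its {\it radical} is the space of $u \in T$ such that $\partial_u f=0$ for all $f \in \mathcal F$.
We say that a projector $q$ of $T$ {\it splits} $\mathcal F$ if $f(v)=f(qv)+f(v-qv)$ for all $f \in \mathcal F$ and $v \in T$.
The next lemma is essentially due to Harrison \cite{harrison}.

\begin{lemma} \label{commute}
Let $a \ge 3$, and let $q, q'$ be projectors which split $\mathcal F$.
Then the image of $qq'-q'q$ lies in the radical.
In particular, $q$ and $q'$ commute on any complement of the radical which is stable under both.
\end{lemma}

\begin{proof}
Let $\tilde f$ be the symmetric multilinear form attached to $f \in \mathcal F$.
The assumption gives $\tilde f(qv_1, v_2, \ldots, v_a)=\tilde f(qv_1, \ldots, qv_a)$.
Hence $q$ can be moved from any argument to any other, and so can $q'$.
Therefore $\tilde f(qq'u,v,w,\ldots)$ and $\tilde f(q'qu,v,w,\ldots)$ are both equal to $\tilde f(u,qv,q'w,\ldots)$.
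\end{proof}

\section{Proof of Theorem \ref{normal} (The general case)}
In this section and the next, $C$ is linearly normal.
Then $V=E$ and $g \ge 1$, so the finite group $\Gamma$ acts on $T=V^*$.

Let $\ell$ be a Galois line.
We choose coordinates such that $W_\ell=\langle z,w\rangle$ and $\langle x,y \rangle$ is $G_\ell$-stable.
Then $\ell=\{z=w=0\}$, and $q_\ell$ acts on $T$ by $(x,y,z,w) \mapsto (0,0,z,w)$.
We first derive equations of $C$ from the invariants of $G_\ell$.
Compare \cite{y-lines}, and \cite[Sections 3 and 5]{fukasawa} for the same technique in the plane.

\begin{proposition} \label{forms}
For a suitable choice of $x$ and $y$, one of the following holds.
\begin{itemize}
\item[(a)] $G_\ell$ is a reflection group with basic invariants $f_a, f_b$ of degrees $2 \le a \le b$.
The ideal of $C$ is generated by
$$ f_a(x,y)-A(z,w), \qquad f_b(x,y)-B(z,w). $$
\item[(b)] $d=ab$ with $a, b \ge 2$, and $G_\ell$ is generated by $(x,y) \mapsto (\zeta x, \zeta^a y)$, where $\zeta$ has order $d$.
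The ideal of $C$ is generated by
$$ x^a-yA(z,w), \qquad y^b-B(z,w), $$
and $A$ has no multiple root.
\item[(c)] $G_\ell$ is cyclic, and $\pi_\ell$ has $n$ ramification points, where $0<3n \le 2d$.
All of them have index $d$, and the sum of their weights is $2d+n(d-6)>0$.
The curve $C$ is not a complete intersection.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that two forms vanish on $C$, have no common zero on $\ell$, and have degrees with product $d$.
They define a complete intersection curve of degree $d$ containing $C$, so they generate the ideal of $C$.
We use this remark twice.

Let $\ell^*=\{x=y=0\}$.
Since $(z,w) \ne (0,0)$ on $C$, a point $(x:y:z:w) \in C$ is fixed by $\sigma \in G_\ell$ exactly when the vector $(x,y)$ is fixed.
Assume that $C \cap \ell^*=\emptyset$.
Then every non-trivial element with a fixed point is a reflection, so $G_\ell$ is a reflection group by Fact \ref{hurwitz}(2).
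By (\ref{invariants}), its basic invariants agree on $C$ with forms in $z, w$.
Their degrees are at least two, because $C$ is non-degenerate.
This gives (a).

Assume that $C \cap \ell^*$ consists of $n>0$ points.
They are fixed by $G_\ell$, so $G_\ell$ is cyclic.
We take $x, y$ to be eigenvectors, with characters $\chi_x, \chi_y$.
These are non-trivial by (\ref{invariants}).
The divisors of $x$ and $y$ are $G_\ell$-stable, have degree $d$ and contain a fixed point.
Hence they contain no free orbit.

Let $p \in C \cap \ell^*$, and let $\eta_p$ be the character of the cotangent space at $p$.
Then $\chi_x=\eta_p^{{\rm ord}_px}$ and $\chi_y=\eta_p^{{\rm ord}_py}$, so both orders are less than $d$.
The non-zero elements of $W_\ell$ have order $0$ or $d$ at $p$.
Since $C$ is smooth, one of $x, y$ has order $1$ at $p$, and its character is faithful.

Suppose that one of the characters, say $\chi_y$, is not faithful.
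Then $x$ has order $1$ at every $p \in C \cap \ell^*$.
We can write $\chi_y=\chi_x^a$ with $2 \le a<d$, and $y$ has order $a$ at every such $p$.
Any other zero of $y$ would have $x \ne 0$, and hence a free orbit.
So $y$ has no other zero, and $d=ab$ with $b=n \ge 2$.
Now $x^a/y$ and $y^b$ are regular invariant sections, and (\ref{invariants}) gives the equations in (b).
If $(z_0:w_0)$ were a multiple root of $A$, then the first surface would be singular at $(0:y_0:z_0:w_0)$, where $y_0^b=B(z_0,w_0)$.
This contradicts the smoothness of $C$.

Suppose that both characters are faithful.
Then all orbits outside $\ell^*$ are free, so all zeros of $x$ and $y$ lie on $\ell^*$.
If $x$ and $y$ both had order $1$ at some point, then $\chi_x=\chi_y$.
They would then have the same divisor, which is impossible.
So at each $p \in C \cap \ell^*$ their orders are $1$ and $s_p$, in some order, with $2 \le s_p<d$.
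We have $\sum_p(1+s_p)=2d$, whence $3n \le 2d$.
The weight of $p$ is $s_p+d-5>0$, and these weights add up to $2d+n(d-6)$.
Finally,
\begin{equation} \label{genus}
2g-2=n(d-1)-2d
\end{equation}
is not divisible by $d$.
By adjunction, $C$ is not a complete intersection.
\end{proof}

\begin{lemma} \label{nonci}
If $C$ is not a complete intersection, then $\delta(C) \le 6$.
\end{lemma}

\begin{proof}
We count weights, as is done for Galois points in \cite[Section 5]{fukasawa}.
All Galois lines are of type (c), and they have the same $n$ by (\ref{genus}).
If $p$ is a ramification point of $\pi_\ell$, then $G_\ell \subset {\rm Aut}(C)$ is the unique subgroup of order $d$ in the cyclic stabilizer of $p$.
Its orbits determine the pencil $W_\ell$.
So distinct Galois lines have no common ramification point.
By Fact \ref{wronskian} and (\ref{genus}), the total weight is
$$ 6n(d-1)-8d=6\bigl(2d+n(d-6)\bigr)-10(2d-3n) \le 6\bigl(2d+n(d-6)\bigr). \qedhere $$
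\end{proof}

\begin{lemma} \label{ci}
If $C$ is a complete intersection of type $(a,b)$ with $3 \le a \le b$, then $\delta(C) \le 6$.
\end{lemma}

\begin{proof}
The line $\ell$ is the projectivized kernel of $q_\ell$ on $T$.
Commuting projectors are simultaneously diagonalizable.
So if the $q_\ell$ commute, then $\delta(C) \le \binom{4}{2}=6$.

Let $\mathcal F$ be the space of forms of degree $a$ vanishing on $C$.
Its non-zero members are irreducible, so none of them is a form in only two variables.
Hence the radical of $\mathcal F$ has dimension at most one.
It is $\Gamma$-stable, and it has a $\Gamma$-stable complement.
If all $q_\ell$ split $\mathcal F$, then they commute by Lemma \ref{commute}.

Assume that some $q_\ell$ does not split $\mathcal F$.
By Proposition \ref{forms}, $\ell$ is of type (b), and its first equation $f=x^a-yA(z,w)$ belongs to $\mathcal F$.
Since $A$ has at least two distinct roots, the radical of $f$ is zero.
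The projector $e: (x,y,z,w) \mapsto (x,0,0,0)$ splits $f$.

We claim that only $0$, $1$, $e$ and $1-e$ split $f$.
By Lemma \ref{commute}, any splitting projector commutes with $e$.
One not in our list would give an expression $yA(z,w)=u_1^a+h(u_2,u_3)$ in suitable coordinates.
The right-hand side has a linear factor only if $h$ is the $a$-th power of a linear form, and then the radical is not zero.
This proves the claim.

In particular, no projector of rank two splits $\mathcal F$.
So every Galois line $\ell'$ is of type (b), with its first equation in $\mathcal F$.
The corresponding rank one projector $e'$ splits both equations attached to $\ell'$.
Hence it splits $f$, and $e'=e$.
Thus $\ell'$ joins $P=(1:0:0:0)$ to a point $P'$ of the plane $x=0$, and $q_{\ell'}$ preserves this plane.

If $a<b$, then $f$ spans $\mathcal F$, so $P'$ has multiplicity $a-1$ on the plane curve $yA(z,w)=0$.
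There are three such points if $a=3$, and one if $a>3$.
If $a=b$, then $y^a-B(z,w)$ is, up to a scalar, the only member of $\mathcal F$ vanishing at $P$.
So every $q_{\ell'}$ splits this irreducible ternary form on $\{x=0\}$, and the $q_{\ell'}$ commute by Lemma \ref{commute}.
\end{proof}

\section{Proof of Theorem \ref{normal} (The case of type $(2,b)$)}
It remains to treat complete intersections of type $(2,b)$.
If $b=2$, then $C$ is an elliptic quartic.
By \cite[Theorems 1 and 2]{y-elliptic}, it has $14$ Galois lines if its $j$-invariant is $1728$, and $6$ otherwise.
From now on, let $b \ge 3$, and let $Q=0$ be the unique quadric containing $C$.

\begin{lemma} \label{smoothquadric}
Assume that $Q$ has rank four.
If $C$ is Bring's curve, then $\delta(C)=10$.
Otherwise $\delta(C) \le 6$.
\end{lemma}

\begin{proof}
The quadratic equations in Proposition \ref{forms}(b) have rank at most three.
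So every Galois line is of type (a), and $G_\ell$ is a dihedral reflection group of order $2b$ fixing $Q$.
Thus $\Gamma$ is a finite reflection subgroup of ${\rm O}_4(\mathbb C)$, that is, a finite Coxeter group.
Each $G_\ell$ fixes the second equation of $C$ modulo $Q$.
By averaging, we find a $\Gamma$-invariant form $f$ of degree $b$ such that $Q$ and $f$ generate the ideal of $C$.

An element of $\Gamma$ which fixes $W_\ell$ pointwise belongs to $G_\ell$.
So the $G_\ell$ are distinct parabolic subgroups of type $I_2(b)$.
They are irreducible and generate $\Gamma$, so every irreducible component of $\Gamma$ contains one of them.
If all components have rank two, then $\delta(C) \le 2$.
Otherwise $\Gamma$ is irreducible of rank three or four.
The table lists these groups, their degrees, and the values $b \ge 3$ for which they have a parabolic subgroup $I_2(b)$ (see \cite{humphreys}).
$$
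\begin{array}{c|c|c||c|c|c}
\Gamma & \mbox{degrees} & b & \Gamma & \mbox{degrees} & b \\ \hline
A_3 & 2,3,4 & 3 & B_4 & 2,4,6,8 & 3,4 \\
B_3 & 2,4,6 & 3,4 & D_4 & 2,4,4,6 & 3 \\
H_3 & 2,6,10 & 3,5 & F_4 & 2,6,8,12 & 3,4 \\
A_4 & 2,3,4,5 & 3 & H_4 & 2,12,20,30 & 3,5
\end{array}
$$
The groups $A_3$ and $B_3$ have at most four parabolic subgroups of type $I_2(b)$.
For $H_3$, the form $f$ would be congruent modulo $Q$ to a power of an invariant linear form, which is impossible.
In rank four, an invariant of degree $b$ not divisible by $Q$ exists only for $(\Gamma,b)=(B_4,4)$ and $(A_4,3)$.
The group $B_4$ has six parabolic subgroups of type $I_2(4)$.
The Coxeter group $A_4$ has ten of type $I_2(3)$, and its invariants of degrees two and three define Bring's curve.

Conversely, the ten lines $X_i=X_j=0$ in the hyperplane $\sum X_k=0$ do not meet Bring's curve.
The six permutations of the other three coordinates show that each of them is Galois.
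\end{proof}

Assume now that $Q=0$ is a cone with vertex $P$.
Since $C$ is a smooth Cartier divisor on the cone, $P \notin C$.
We write the points of the cone as $(s^2:st:t^2:w)$.
After adding a quadratic form in $s, t$ to $w$, the equation of $C$ becomes
\begin{equation} \label{cone}
w^b+c_2(s,t)w^{b-2}+\dots+c_b(s,t)=0, \qquad \deg c_j=2j.
\end{equation}
The absence of the term $w^{b-1}$ determines the plane $w=0$.
So a projective automorphism of $C$ acts linearly on $(s,t)$ and multiplies $w$ by a constant.
These automorphisms induce a finite group $\Delta \subset {\rm PGL}_2(\mathbb C)$, which preserves the divisor of each non-zero $c_j$.
(For $b=3$, this group is also used in \cite{kkt}.)
If $C=C_F$, then $\Delta=\Delta_F$, and each element of $\Delta_F$ has $b$ lifts to $C$.

\begin{lemma} \label{through}
If a Galois line passes through $P$, then $C=C_F$ for some $F$.
The curve $C_F$ has exactly $\nu_2(\Delta_F)$ Galois lines through $P$.
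\end{lemma}

\begin{proof}
The lines through $P$ which do not meet $C$ correspond to the points of the plane $w=0$ outside the conic.
Hence they correspond to the involutions $\iota \in {\rm PGL}_2(\mathbb C)$.
The projection is then the composite
$$ C \xrightarrow{(s:t)} \mathbb P^1 \rightarrow \mathbb P^1/\langle \iota \rangle. $$
If it is Galois, then so is the first map.
The group of the first map consists of the transformations $w \mapsto \zeta w$ with $\zeta^b=1$.
So $c_j=0$ for $j<b$, and $C=C_F$, where $F=-c_b$ has no multiple root because $C$ is smooth.
The other elements of $G_\ell$ induce $\iota$, so $\iota \in \Delta_F$.
Conversely, if $\iota \in \Delta_F$, then the $2b$ lifts of $1$ and $\iota$ show that the projection is Galois.
\end{proof}

\begin{lemma} \label{off}
The number of Galois lines not passing through $P$ is at most $\nu_b(\Delta)+2\nu_{2b}(\Delta)$, with equality if $C=C_F$.
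Moreover, $\nu_b(\Delta)+2\nu_{2b}(\Delta) \le 4$.
\end{lemma}

\begin{proof}
Let $\ell$ be a Galois line with $P \notin \ell$.
In the coordinates of Proposition \ref{forms}, we may assume that $Q=xy-z^2$ in type (a), and that $Q=x^2-yz$ in type (b).
In both cases $G_\ell$ fixes a vector representing $P$.
The form $w$ of (\ref{cone}) is an eigenvector of $G_\ell$ which does not vanish at $P$, so it is invariant.
Hence $\ell=\{z=w=0\}$ for this $w$.

In type (a), $G_\ell$ contains $(x,y) \mapsto (\zeta x, \zeta^{-1}y)$ with $\zeta$ of order $b$.
This induces an element of order $b$ in $\Delta$, and $\ell$ is the chord joining its two fixed points on the conic $Q=w=0$.
In type (b), a generator of $G_\ell$ induces an element of order $2b$, and $\ell$ is tangent to the conic at one of its two fixed points.
This proves the upper bound.

Let $C=C_F$, and assume that $\Delta_F$ contains a cyclic group of order $b$.
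We may assume that its fixed points are $s=0$ and $t=0$.
Since $b \ge 3$, the $2b$ roots of $F$ form two free orbits.
After scaling, $F=s^{2b}+cs^bt^b+t^{2b}$.
The chord $st=w=0$ does not meet $C$.
The maps $(s,t) \mapsto (\zeta s,\zeta^{-1}t)$ and $(s,t) \mapsto (\zeta t,\zeta^{-1}s)$ with $\zeta^{2b}=1$ give $2b$ automorphisms of $C$ fixing $st$ and $w$.
So the chord is Galois.
If $\Delta_F$ contains a cyclic group of order $2b$, then similarly $F=s^{2b}+t^{2b}$.
The tangent $t^2=w=0$ does not meet $C$, and the maps $s \mapsto \zeta s$ show that it is Galois.
The same holds for $s^2=w=0$.
This proves the equality.

If $\Delta$ is cyclic or dihedral, then $\nu_b, \nu_{2b} \le 1$.
If $\Delta$ is $A_4$ or $S_4$, then $\nu_b \le 4$ and $\nu_{2b}=0$.
If $\Delta$ is $A_5$, then every orbit has at least $12$ points.
As some $c_j$ is non-zero, we get $b \ge 6$, and $\nu_b=\nu_{2b}=0$.
\end{proof}

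Lemmas \ref{nonci}--\ref{off} prove Theorem \ref{normal}.

\section{Proof of Theorem \ref{nonnormal} (The case where $g \ge 2$)}
We no longer assume that $C$ is linearly normal, so $G_\ell$ need not act on $\mathbb P^3$.
We call a point $P$ a {\it vertex} if it lies on two distinct Galois lines whose groups intersect non-trivially in ${\rm Aut}(C)$.
The following lemma holds in every genus.

\begin{lemma} \label{vertex}
Let $\ell \ne \ell'$ be Galois lines, and assume that the subgroup $N=G_\ell \cap G_{\ell'}$ of ${\rm Aut}(C)$ has order $n \ge 2$.
\begin{itemize}
\item[(1)] Let $\ell \cap \ell'=\emptyset$ and $\sigma \in N \setminus \{1\}$.
Then $W_\ell$ and $W_{\ell'}$ lie in different eigenspaces of $\sigma$, and $\sigma$ has no fixed point on $C$.
\end{itemize}
Now let $\ell \cap \ell'=\{P\}$.
Let $Y \subset \mathbb P^2$ be the image of $C$ under the projection from $P$, and let $m=\deg Y$.
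\begin{itemize}
\item[(2)] The quotient $C/N$ is the normalization $\tilde Y$ of $Y$, and $d=mn$.
The groups of any two Galois lines through $P$ intersect in $N$.
A Galois line whose group meets $N$ non-trivially passes through $P$.
\item[(3)] The group $N$ is cyclic.
Its non-trivial elements have exactly $d$ fixed points, which are the same for all of them.
\item[(4)] If $C$ is not linearly normal, then $m \ge 3$.
\end{itemize}
\end{lemma}

\begin{proof}
The actions of $\sigma \in N$ on $L$ defined by $\ell$ and by $\ell'$ differ by a scalar.
We use the first one.
Then $\sigma$ is the identity on $W_\ell$ and a scalar on $W_{\ell'}$.
In case (1) we have $V=W_\ell \oplus W_{\ell'}$, so the scalar is not $1$.
Then $\sigma$ acts on $\mathbb P^3$ with fixed locus $\ell \cup \ell'$, which proves (1).

Let $\ell \cap \ell'=\{P\}$.
The function field of $Y$ is the compositum of the fixed fields of $G_\ell$ and $G_{\ell'}$.
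So $N={\rm Gal}(\mathbb C(C)/\mathbb C(Y))$, which depends only on $P$.
Since $W_\ell \cap W_{\ell'} \ne 0$, the group $N$ acts trivially on the three-dimensional space $V_P=W_\ell+W_{\ell'}$.
Suppose that $\sigma \in N \setminus\{1\}$ belongs to $G_{\ell''}$.
Then $\sigma$ is a scalar on $W_{\ell''}$, and the scalar is $1$ because $W_{\ell''} \cap V_P \ne 0$.
As $\sigma$ is not the identity on $V$, we get $W_{\ell''} \subset V_P$.
This proves (2).

Let $H$ be the pull-back of $\mathcal O_{\mathbb P^2}(1)$ to $\tilde Y$, and let $v \in V \setminus V_P$.
The section $v$ maps $C$ into the total space of $H$.
This map is a closed immersion, because the inclusion $C \subset \mathbb P^3 \setminus \{P\}$ factors through it.
So, locally over $\tilde Y$, the curve $C$ is defined by a monic polynomial of degree $n$ in $v$.
Hence the direct image of $\mathcal O_C$ is $\bigoplus_{j=0}^{n-1}H^{-j}$, and
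\begin{equation} \label{spectral}
E=H^0(\tilde Y,H) \oplus \mathbb Cv.
\end{equation}
We have $m \ge 2$, since $C$ is non-degenerate.
If $m=2$, then (\ref{spectral}) gives $\dim E=4$.
This proves (4).

By (\ref{spectral}), $N$ fixes a hyperplane of $E$ pointwise, so $N$ is cyclic.
Let $\sigma \in N \setminus \{1\}$ and $p \in C$, and choose $z \in V_P$ with $z(p) \ne 0$.
Since $V$ separates points, $\sigma(p)=p$ if and only if $\sigma^*v-v$ vanishes at $p$.
In that case the invariant functions in $V_P/z$ have zero differential at $p$.
Since $C$ is smooth, $v/z$ has non-zero differential there.
By Fact \ref{hurwitz}(1), the zero of $\sigma^*v-v$ is simple.
So $\sigma$ has exactly $d$ fixed points.
They include, and therefore equal, the $d$ fixed points of a generator of $N$.
\end{proof}

In the rest of this section, $C$ is not linearly normal, $g \ge 2$ and $d \ge 1000$.
Let $G={\rm Aut}(C)$ and let $r=2g-2+2d$.
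By Fact \ref{hurwitz}(2), $\phi(G_\ell)=r$ for every Galois line $\ell$.

\begin{lemma} \label{63}
If there is a vertex, then $\phi(G)<\frac{205}{13}r$.
At most $63$ Galois lines pass through any vertex.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{vertex}.
The group $\langle G_\ell, G_{\ell'} \rangle$ has order at least $d^2/n=dm$.
It preserves the section of $C$ by the plane spanned by $\ell$ and $\ell'$, which has at most $d$ points.
So some point has a stabilizer of order at least $m$.
By Lemma \ref{vertex}(3), some point has a stabilizer of order at least $n$.
Since $mn \ge 1000$, we can apply Fact \ref{hurwitz}(3) with $e=32$.
This gives the first assertion.

Let $\ell_1, \ldots, \ell_k$ be the Galois lines through $P$.
Suppose first that $N$ is not normal in some $G_{\ell_i}$, and let $N' \ne N$ be a conjugate of $N$ in this group.
If $N \cap N' \ne 1$, then $N$ and $N'$ have a common fixed point by Lemma \ref{vertex}(3).
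They are then subgroups of the same order in a cyclic group, a contradiction.
So $N \cap N'=1$, and $r \ge 2\phi(N)$.
The sets $G_{\ell_j} \setminus N$ are disjoint, and each satisfies $\phi(G_{\ell_j} \setminus N)=r-\phi(N) \ge r/2$.
Hence $kr/2 \le \phi(G)$, and $k \le 31$.

Suppose that $N$ is normal in every $G_{\ell_i}$.
The groups $G_{\ell_i}/N$ act faithfully on $\tilde Y$ with rational quotients.
They have order $m \ge 3$ and pairwise trivial intersections.
They generate a finite group $\bar G$ which preserves $H$.
The argument of the first paragraph, applied to $\tilde Y$, gives a point whose stabilizer in $\bar G$ has order at least $m$.
Let $\gamma$ be the genus of $\tilde Y$.
By Fact \ref{hurwitz}(2),
\begin{equation} \label{onY}
k(2\gamma-2+2m) \le \phi(\bar G).
\end{equation}

Let $\gamma \ge 2$.
If $m \ge 10$, then (\ref{onY}) and Fact \ref{hurwitz}(3) with $e=10$ give $k<31$.
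If $m \le 9$, then the inequality $2\gamma-2 \le m(m-3)$ gives
$$ k \le \frac{85(2\gamma-2)}{2\gamma-2+2m} \le \frac{85(m-3)}{m-1}<64. $$

Let $\gamma=1$.
Stabilizers have order at most $6$, so $m \le 6$.
Exactly $m^2$ translations preserve $H$, so $|\bar G| \le 6m^2$.
By (\ref{onY}), $2mk \le 12m^2$, and $k \le 36$.

Let $\gamma=0$.
In a cyclic or dihedral group, two subgroups of the same order $m \ge 3$ intersect non-trivially.
So $|\bar G| \le 60$.
Then $k(m-1) \le 59$, and $k \le 29$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{nonnormal}$ (when $g \ge 2$)]
Let $\sigma \ne 1$ be an automorphism with a fixed point.
If $\sigma$ belongs to the groups of two or more Galois lines, then all these lines pass through one vertex, by Lemma \ref{vertex}(1)(2).
So if there is no vertex, then $\delta(C)r \le \phi(G)<85r$.
If there is a vertex, then Lemma \ref{63} gives
$$ \delta(C)r=\sum_\ell \phi(G_\ell) \le 63\,\phi(G)<\frac{63 \cdot 205}{13}r<1000r. \qedhere $$
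\end{proof}

\section{Proof of Theorem \ref{nonnormal} (The case where $g \le 1$)}
Let $g \le 1$ and $d>72$.
A non-trivial automorphism of $C$ has at most four fixed points.
By Lemma \ref{vertex}(3), there is no vertex.

\begin{lemma}
If $g=1$, then $\delta(C) \le 2$.
\end{lemma}

\begin{proof}
We fix a $\Gamma$-invariant Hermitian inner product on the $d$-dimensional space $E$.
Then $q_\ell$ is the orthogonal projector onto $W_\ell$.
We claim that ${\rm tr}(q_\ell q_{\ell'}) \le 36/d$ for $\ell \ne \ell'$.

If the two groups intersect non-trivially in ${\rm Aut}(C)$, then $W_\ell$ and $W_{\ell'}$ are orthogonal by Lemma \ref{vertex}(1), and the trace is zero.
Assume that they intersect trivially.
Let $K_\ell \subset G_\ell$ be the subgroup of translations, which has index at most $6$.
Let $p_\ell$ be the average of its elements.
This is an orthogonal projector whose image contains $W_\ell$.
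Since $H^1(C,L)=0$, the holomorphic Lefschetz formula \cite{ab} shows that any lift to $L$ of an automorphism without fixed points has trace zero on $E$.
Hence
$$ {\rm tr}(q_\ell q_{\ell'}) \le {\rm tr}(p_\ell p_{\ell'})=\frac{d}{|K_\ell||K_{\ell'}|} \le \frac{36}{d}. $$

Suppose that there are three Galois lines, and let $S$ be the sum of their projectors $q_\ell$.
This Hermitian operator has trace $6$, and its image lies in $V$.
By the Cauchy--Schwarz inequality, ${\rm tr}(S^2) \ge 36/4=9$.
But the claim gives ${\rm tr}(S^2) \le 6+216/d<9$.
\end{proof}

\begin{lemma}
If $g=0$, then $\delta(C) \le 28$.
\end{lemma}

\begin{proof}
Since $d>60$, each $G_\ell$ is cyclic or dihedral.
Its subgroup of rotations has order $d$ or $d/2$, and fixes two points.
At each of them a plane through $\ell$ has contact of order at least $d/2$.
So each has weight at least $d/2-3$.
The total weight is $4d-12<9(d/2-3)$, so at most eight points arise in this way.
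If two Galois lines gave the same pair of points, then their groups would share a non-trivial rotation.
By Lemma \ref{vertex}(1), there would be a vertex.
Hence $\delta(C) \le \binom{8}{2}$.
\end{proof}

This completes the proof of Theorem \ref{nonnormal}.

\begin{proof}[Proof of Theorem $\ref{summary}$]
By Theorems \ref{normal} and \ref{nonnormal}, we only need to evaluate the formula for $\delta(C_F)$, where $d=2b \ge 6$.

Let $\Delta_F$ be cyclic or dihedral, with rotation subgroup of order $m$.
This subgroup has a free orbit among the roots of $F$, so $m \le d$.
If $m<d$, then $\delta(C_F) \le (m+1)+1 \le d+1$.
If $m=d$, then $F=s^d+t^d$ in suitable coordinates, and $\Delta_F$ is dihedral of order $2d$.
In this case $\delta(C_F)=(d+1)+1+2=d+4$.

If $\Delta_F \cong A_4$, then $\delta(C_F) \le 7$.
If $\Delta_F \cong A_5$, then $d \ge 12$ and $\delta(C_F)=15<d+4$.
If $\Delta_F \cong S_4$, then $\delta(C_F)$ is $13$ for $d=6$, $12$ for $d=8$, and $9$ otherwise.
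The group $S_4$ has exactly one stable set of six points and one of eight points.
In suitable coordinates, they are the roots of $st(s^4-t^4)$ and of $s^8+14s^4t^4+t^8$.
\end{proof}

\begin{remark} \label{quartic}
The smooth rational quartic $(s^4:s^3t:st^3:t^4)$ has infinitely many Galois lines.
For $c \ne 0$, the pencil $\langle cs^4-8st^3, \ cs^3t+t^4 \rangle$ has no base point.
It contains the three squares $(\lambda s^2+2st-2\lambda^{-1}t^2)^2$ with $\lambda^3=c$.
A map $\mathbb P^1 \rightarrow \mathbb P^1$ of degree four with three fibers of type $(2,2)$ has the Klein four-group as its monodromy group, so it is Galois.
\end{remark}

\section{Appendix: complete intersections}
Let $X \subset \mathbb P^N$ be a smooth variety of dimension $n$ and codimension $c$.
A linear subspace $\Lambda$ of dimension $c-1$ with $\Lambda \cap X=\emptyset$ is called a {\it Galois subspace} if the projection $X \rightarrow \mathbb P^n$ from $\Lambda$ is a Galois covering \cite{y-embedding}.
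Yoshihara \cite{y-hyper} proved that a smooth hypersurface of degree at least four has at most $N+1$ outer Galois points.
Lemma \ref{commute} extends this bound to every codimension.

\begin{proposition} \label{higher}
Let $X \subset \mathbb P^N$ be a smooth complete intersection of $c$ hypersurfaces of degrees at least three, with $\dim X \ge 3$.
Then, in a suitable system of coordinates, every Galois subspace is a coordinate subspace.
In particular, there are at most $\binom{N+1}{c}$ Galois subspaces.
\end{proposition}

\begin{proof}
The variety $X$ is linearly normal.
As in Section 2, the Galois group $G_\Lambda$ acts on $V=H^0(X,\mathcal O(1))$.
We have $V=W \oplus U$, where $W$ is the space of forms vanishing on $\Lambda$ and $U$ is a stable complement of dimension $c$.
The analogue of (\ref{invariants}) holds.

By purity of the branch locus and the simple connectedness of $\mathbb P^n$, the group $G_\Lambda$ is generated by elements $\sigma \ne 1$ which fix a divisor $D$ pointwise.
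Since $W$ has no base point, $(\sigma-1)V \subset H^0(X,\mathcal O(1)(-D))$.
This space has dimension at most one, because ${\rm Pic}(X)$ is generated by $\mathcal O(1)$ by the Lefschetz theorem.
So $G_\Lambda$ is a reflection group on $U$.
Let $f_1, \ldots, f_c \in {\rm Sym}\,U$ be its basic invariants.
On $X$ we have $f_j=A_j$ with $A_j \in {\rm Sym}\,W$.
The forms $f_j-A_j$ have no common zero on $\Lambda$, and the product of their degrees is $\deg X$.
Hence they generate the ideal $I$ of $X$.
Each of them is split by the averaging projector $q_\Lambda$.

The group of projective automorphisms of $X$ is finite \cite{benoist}.
So the group $\Gamma \subset {\rm GL}(V)$ generated by all $G_\Lambda$ is finite.
We show by induction on the dimension that the $q_\Lambda$ commute on every $\Gamma$-stable subspace $T \subset V^*$.

If $I$ vanishes on $T$, then $(1-q_\Lambda)T$ lies in the cones over both $X$ and $\Lambda$.
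So it is zero, and $q_\Lambda$ is the identity on $T$.
Otherwise, let $\mathcal F$ be the non-zero homogeneous part of least degree of the restriction of $I$ to $T$.
Its degree is at least three.
For each $\Lambda$, it is spanned by the restrictions of those $f_j-A_j$ which have this degree.
So every $q_\Lambda$ splits $\mathcal F$.
The radical of $\mathcal F$ is a proper $\Gamma$-stable subspace of $T$.
The projectors commute on it by induction, and on a $\Gamma$-stable complement by Lemma \ref{commute}.

Taking $T=V^*$, we see that the $q_\Lambda$ are simultaneously diagonalizable.
Their kernels are the cones over the Galois subspaces.
\end{proof}

\begin{remark} \label{fermat}
Let $\lambda_0, \ldots, \lambda_N$ be distinct, let $a \ge 2$ and let $c<N$.
The equations $\sum_i \lambda_i^jX_i^a=0$ $(0 \le j<c)$ define a smooth complete intersection of degree $a^c$.
It meets no coordinate subspace of dimension $c-1$, and each of these is Galois with group $(\mathbb Z/a\mathbb Z)^{c}$.
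So the bound in Proposition $\ref{higher}$ is sharp.
For $N=3$ and $c=2$, we obtain curves of degree $a^2$ for which the six edges of a tetrahedron are Galois lines.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ab} M. F. Atiyah and R. Bott, A Lefschetz fixed point formula for elliptic complexes, II, Ann. of Math. {\bf 88} (1968), 451--491.
\bibitem{ar} R. Auffarth and S. Rahausen, Galois subspaces for smooth projective curves, arXiv:2005.13372.
\bibitem{benoist} O. Benoist, S\'eparation et propri\'et\'e de Deligne--Mumford des champs de modules d'intersections compl\`etes lisses, J. Lond. Math. Soc. {\bf 87} (2013), 138--156.
\bibitem{fk} H. M. Farkas and I. Kra, Riemann Surfaces, second edition, Springer, 1992.
\bibitem{fukasawa} S. Fukasawa, Complete determination of the number of Galois points for a smooth plane curve, Rend. Sem. Mat. Univ. Padova {\bf 129} (2013), 93--113.
\bibitem{harrison} D. K. Harrison, A Grothendieck ring of higher degree forms, J. Algebra {\bf 35} (1975), 123--138.
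\bibitem{humphreys} J. E. Humphreys, Reflection Groups and Coxeter Groups, Cambridge Univ. Press, 1990.
\bibitem{kkt} S. Kato, J. Komeda and T. Takahashi, Galois lines for a canonical curve of genus 4, III: non-cyclic Galois lines, arXiv:2604.26584.
\bibitem{kt} J. Komeda and T. Takahashi, Galois lines for a canonical curve of genus 4, II: skew cyclic lines, Rend. Sem. Mat. Univ. Padova {\bf 152} (2024), 21--44.
\bibitem{lt} G. I. Lehrer and D. E. Taylor, Unitary Reflection Groups, Cambridge Univ. Press, 2009.
\bibitem{sv} K.-O. St\"ohr and J. F. Voloch, Weierstrass points and curves over finite fields, Proc. London Math. Soc. {\bf 52} (1986), 1--19.
\bibitem{y-hyper} H. Yoshihara, Galois points for smooth hypersurfaces, J. Algebra {\bf 264} (2003), 520--534.
\bibitem{y-lines} H. Yoshihara, Galois lines for space curves, Algebra Colloq. {\bf 13} (2006), 455--469.
\bibitem{y-embedding} H. Yoshihara, Galois embedding of algebraic variety and its application to abelian surface, Rend. Sem. Mat. Univ. Padova {\bf 117} (2007), 69--85.
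\bibitem{y-elliptic} H. Yoshihara, Galois lines for normal elliptic space curves, II, arXiv:1004.4962.
\bibitem{list} H. Yoshihara and S. Fukasawa, List of problems, available at \texttt{https://sites.google.com/view/fukasawa-lab/open-questions-english/}.
\end{thebibliography}

\end{document}
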